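\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\PP}{{\bf P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Global representations without measure classification]{Global
representations of quadratic forms without measure classification}
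\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Ellenberg and Venkatesh on
representations of quadratic forms in codimension at least three, in the
general form due to Schulze-Pillot. It uses neither Ratner's theorems nor a
spectral gap.
\end{abstract}

Ellenberg and Venkatesh \cite{ev} proved that a positive definite lattice of
rank $n$ represents every lattice of rank $m\le n-5$, square free discriminant
and large minimum which it represents locally everywhere. With a condition at
one auxiliary prime they reached $m\le n-3$; the earlier method of Hsia, Kitaoka
and Kneser \cite{hkk} requires $n\ge 2m+3$. Schulze-Pillot \cite[Theorem 8]{sp}
showed that instead of square free discriminant it suffices to bound the
imprimitivity of the local representations and the valuation of the
discriminant at one finite place. His result is Theorem \ref{main} below.

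The difficult step is to show that certain compact orbits of a $p$-adic
orthogonal group become dense. In \cite{sp} this is quoted from \cite{ev}, where
it is deduced from the measure classification of Ratner \cite{ra95} and
Margulis and Tomanov \cite{mt} and a study of subgroups of spin groups. Gorodnik
and Oh \cite{go} obtain a more general density theorem from measure
classification and the linearization method of \cite{dm,ms}. Einsiedler,
Lindenstrauss, Mohammadi and Wieser \cite{elmw} prove an effective theorem with
no auxiliary place, using property $(\tau)$, Prasad's volume formula and an
effective closing lemma.

Here we prove the density directly. We call a point special if the acting group
commutes there with a non-scalar rational endomorphism. A limit of the orbit
measures gives no mass to the special points (Lemma \ref{avoid}), and an
invariant measure with this property gives no mass to the points where the group
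acts inside a given proper subspace (Lemma \ref{subspace}). Both statements are
quick consequences of a lemma of Furstenberg. One application of Ratner's
shearing argument then shows that the limit is the Haar measure. We never have
to show that the limit is ergodic or that an ergodic measure is homogeneous, and
the study of intermediate groups shrinks to a few lines of linear algebra.

The arithmetic reduction is that of \cite{hkk,ev,sp}. The shearing argument is
due to Ratner \cite{ra90}; in Lemma \ref{shear} and in the averaging step of
Proposition \ref{haar} we adapt Einsiedler's account \cite{ei} for
$SL_2({\bf R})$, and we prove what we need in full. Our contribution is the
shortcut through Lemmas \ref{algebra}, \ref{avoid} and \ref{subspace}. Besides
the classical facts (A)--(D) below we use only textbook results, chiefly the
ergodic decomposition, the martingale convergence theorem, and the fact that
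closed subgroups of Lie groups over $\Q_p$ are Lie subgroups \cite{se}.

\vspace{3mm}
Our terminology for lattices follows \cite{om}. Let $F$ be a totally real number
field with ring of integers $\fo$, let $(V,Q)$ be a totally positive definite
quadratic space of dimension $n\ge3$ over $F$, with $Q(\x)=\langle\x,\x\rangle$,
and let $\Lambda$ be a lattice of rank $n$ on $V$. The minimum $\min(M)$ of a
totally positive definite lattice $M$ is the least value of $N^F_\Q(Q(\x))$ for
$0\ne\x\in M$. The discriminant of a free lattice is the determinant of a Gram
matrix of $2\langle\ ,\ \rangle$. We fix a finite place $w$ of residue
characteristic $p$ and a prime element $\pi$ of $k=F_w$.

\begin{definition}
Let $0\ne c\in\fo$. We write $M\subseteq_c\Lambda$ if $M\subseteq\Lambda$ and
$c\,(FM\cap\Lambda)\subseteq M$, and use the same notation over the completions.
A representation $\varphi$ of $M$ by $\Lambda$, that is, an isometric embedding,
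has {\em imprimitivity bounded by $c$} if $\varphi(M)\subseteq_c\Lambda$. We say
that $M$ is represented {\em locally everywhere} with imprimitivity bounded by
$c$ if $M$ is totally positive definite and such a representation of $M_v$ by
$\Lambda_v$ exists for each finite place $v$.
\end{definition}

The relation $M\subseteq_c\Lambda$ holds if and only if it holds at all finite
places. For a regular subspace $T$ of $V$ or of $V_v$ we let $O(T)$ act
trivially on $T^\perp$, and we write $O'(T)$ for the kernel of the spinor norm
on $SO(T)$. Over a completion this is an open subgroup of $O(T)$. Its Lie algebra
is $T\wedge T$, where $\x\wedge\y$ denotes the endomorphism
$\langle\y,\cdot\,\rangle\x-\langle\x,\cdot\,\rangle\y$. The classical facts are
these.
\begin{enumerate}
\item[(A)] If $v$ is finite and $T\subseteq V_v$ is regular of dimension $\ge3$,
the spinor norm maps $SO(T)$ onto $F_v^\times/(F_v^\times)^2$ \cite[91:6]{om}.
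\item[(B)] (Strong approximation.) Let $V_w$ be isotropic, and let
$\rho_v\in O'(V_v)$ be given for the finite $v\ne w$, almost all equal to $1$.
Then some $\sigma\in O'(V)$ satisfies $\sigma\rho_v^{-1}\Lambda_v=\Lambda_v$ for
all these $v$ \cite[104:4]{om}.
\item[(C)] For each subspace $T\subseteq V$ the adelic quotient
$SO(T)\backslash SO(T)_\A$ is compact \cite[Theorem 5.5]{pr}.
\item[(D)] If $T\subseteq V_w$ is regular of dimension $\ge3$ and $e,f\in T$ is
a hyperbolic pair, then $O'(T)$ is generated by the Eichler transformations
$\exp(e\wedge t)$ and $\exp(f\wedge t)$ with $t\in T$ orthogonal to $e,f$
\cite[\S3]{eichler}. If $Q(t)\ne0$, the groups $\exp(e\wedge kt)$ and
$\exp(f\wedge kt)$ are the images of the upper and lower unipotent subgroups
under the usual homomorphism $SL_2(k)\to O'(ke+kf+kt)$.
\end{enumerate}

Put $G=O'(V_w)$, $E=\End_k(V_w)$ and
$$\Gamma=\{\gamma\in SO(V)\cap G\mid \gamma\Lambda_v=\Lambda_v
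\text{ for all finite }v\ne w\},\qquad X=\Gamma\backslash G.$$
The elements of $\Gamma$ are integral at the finite places $v\ne w$ and bounded
at the infinite ones. So $\Gamma$ is discrete in $G$, and for $z\in\End_F(V)$
\begin{equation}\label{discrete}
\text{a bounded subset of $E$ contains only finitely many $\Gamma$-conjugates
of $z$.}
\end{equation}
For a subspace $T\subseteq V$, the adeles in $SO(T)_\A$ which lie in $O'(T_w)$ at
$w$ and preserve $\Lambda_v$ at the other finite places form an open subgroup.
Its orbits in the quotient (C) are open, hence closed, hence compact. Projecting
to $w$ we find that
\begin{equation}\label{compact}
(\Gamma\cap O'(T_w))\backslash O'(T_w)\ \text{ is compact.}
\end{equation}
In particular $X$ is compact. For $g\in G$ let $\Lambda^g$ be the lattice with
completion $g\Lambda_w$ at $w$ and $\Lambda_v$ at all finite $v\ne w$.

\begin{lemma}\label{start}
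There is a finite set $\Omega\subseteq G$ with the following property. If $M$ has
rank $m\le n-3$ and is represented by $\Lambda$ locally everywhere with
imprimitivity bounded by $c$, with isotropic orthogonal complement at $w$, then
$M$ is isometric to a lattice $M'\subseteq_c\Lambda^g$ for some $g\in\Omega$.
\end{lemma}
\begin{proof}
The stabilizer $K$ of $\Lambda_w$ in $G$ is open, so $G=\Gamma\Omega K$ for a
finite set $\Omega$. By the Hasse--Minkowski theorem we may assume $M\subseteq V$.
Witt's theorem gives $\rho_v\in O(V_v)$ with $\rho_vM_v\subseteq_c\Lambda_v$ for
each finite $v$, and we can take $\rho_v=1$ for almost all $v$. Multiplying
$\rho_v$ on the right by an element of $O(M_v^\perp)$ we arrange
$\rho_v\in O'(V_v)$, using a reflection and (A). With $\sigma$ as in (B) we have
$\sigma M\subseteq_c\Lambda^{g'}$ for $g'=\sigma\rho_w^{-1}\in G$. Write
$g'\in\gamma gK$ with $\gamma\in\Gamma$, $g\in\Omega$, and put
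$M'=\gamma^{-1}\sigma M$.
\end{proof}

From here through Proposition \ref{dense} we fix a regular isotropic subspace
$T\subseteq V_w$ of dimension $\ge3$ and put
$$W=T^\perp,\qquad H=O'(T),\qquad \fh=T\wedge T,\qquad \fg=V_w\wedge V_w.$$
We choose a hyperbolic pair $e,f$ in $T$ and identify its orthogonal complement
in $T$ with $k^d$ by means of an orthogonal basis. The maps
$u^+(t)=\exp(e\wedge t)$ and $u^-(t)=\exp(f\wedge t)$ are homomorphisms
$k^d\to H$, polynomial of degree $\le2$, and their images $U^+,U^-$ generate $H$.
The group $H$ acts on $X$ from the right and on $E$ by conjugation. We write $E^H$
for its fixed space in $E$, and $\|\cdot\|$ for the maximum norm on $E$ in some
basis.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item[(a)] Every element of $E^H$ acts on $T$ as a scalar, and $E^H$ has an
$H$-stable complement $E'$ in $E$.
\item[(b)] Let $\fs\supseteq\fh$ be a Lie subalgebra of $\fg$ over $\Q_p$. Then
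$\fs$ has an $H$-stable complement $\fr$ in $\fg$, and there is a $k$-subspace
$P\supseteq T$ of $V_w$ with $\fs P\subseteq P$ and $T\wedge P\subseteq\fs$.
\end{enumerate}
\end{lemma}
\begin{proof}
For three distinct vectors $t,t',t''$ of an orthogonal basis of $T$ one has
$(t\wedge t')(t'\wedge t'')=Q(t')\langle t'',\cdot\,\rangle t$. Hence every element
of $\End_k(T)$, extended by zero on $W$, is a sum of products of elements of $\fh$.

(a) An element of $E^H$ commutes with $\fh$, hence with $\End_k(T)$. So
$E^H=k\,1_T\oplus\End_k(W)$. For $E'$ take the endomorphisms of trace zero which
map $W$ into $T$.

(b) We have $\fg=\fh\oplus(T\wedge W)\oplus(W\wedge W)$ and
$T\wedge W\cong T\otimes W$. For $A\in\fh$ the map $[A,\cdot\,]$ acts on the sum of
the last two summands as $(A\otimes1)\oplus0$. The intersection of $\fs$ with this
sum is therefore stable under $(A\otimes1)\oplus0$ for all $A\in\End_k(T)$. It
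follows that
$$\fs=\fh\oplus(T\wedge D)\oplus\fz$$
with a $k$-subspace $D\subseteq W$ and a $\Q_p$-subspace $\fz\subseteq W\wedge W$.
Take complements $D'$ and $\fz'$ of these and put $\fr=(T\wedge D')\oplus\fz'$ and
$P=T\oplus D$. The first two summands of $\fs$ map $V_w$ into $P$. An element
$A\in\fz$ kills $T$, and it preserves $D$ because $[A,t\wedge\x]=t\wedge A\x$ for
$t\in T$, $\x\in D$.
\end{proof}

The next lemma is a case of Furstenberg's lemma \cite{fu}.

\begin{lemma}\label{furst}
A finite $H$-invariant measure on the projective space $\PP(E)$ is concentrated on
$\PP(E^H)$.
\end{lemma}
\begin{proof}
Let $u=u^\pm$, $t\in k^d$ and $0\ne A\in E$. The function
$s\mapsto u(-st)Au(st)$ on $k$ is a polynomial, and its leading coefficient
commutes with $u(kt)$. As $|s|\to\infty$, the line through $u(-st)Au(st)$ tends to
the line through this coefficient. By invariance and dominated convergence the
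measure is concentrated on lines whose elements commute with $u(kt)$. Finitely
many of the groups $u^\pm(kt)$ generate $H$.
\end{proof}

We call $\Gamma g\in X$ {\em special} if $g^{-1}zg\in E^H$ for some non-scalar
$z\in\End_F(V)$. The special points form an $H$-invariant Borel set $Y$. We shall
consider sequences of subspaces $T_i$ of the global space $V$ satisfying
\begin{enumerate}
\item[$(*)$] $(T_i)_w=\xi_iT$ with $\xi_i\to1$ in $G$, and no proper subspace of
$V$ contains $T_i$ for infinitely many $i$.
\end{enumerate}
Since $\xi_iH\xi_i^{-1}=O'((T_i)_w)$, the orbit $\Gamma\xi_iH\subseteq X$ carries
an $H$-invariant probability measure $\mu_i$ by \eqref{compact}.

\begin{lemma}\label{avoid}
If $(*)$ holds and the $\mu_i$ converge weakly to $\mu$, then $\mu(Y)=0$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be one of the countably many $\Gamma$-conjugacy classes of
non-scalar elements of $\End_F(V)$. For a Borel set $B\subseteq E$ put
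$$N_B(\Gamma g)=\#\{z\in\mathcal Z\mid g^{-1}zg\in B\},\qquad
\nu_i(B)=\int_XN_B\,d\mu_i,\qquad\nu(B)=\int_XN_B\,d\mu.$$
Then $\nu_i$ and $\nu$ are $H$-invariant measures on $E$. If $B$ is compact and
open, $N_B$ is finite by \eqref{discrete} and locally constant, so
$\nu_i(B)\to\nu(B)<\infty$. From now on let $B$ be a ball in the subspace $E^H$. It
suffices to prove $\nu(B)=0$.

First, $\nu_i(B)=0$ for large $i$. Indeed, if $\nu_i(B)>0$, then
$\xi_i^{-1}z\xi_i\in B$ for some $z\in\mathcal Z$, because $H$ fixes $B$ pointwise.
By \eqref{discrete} these $z$ lie in a finite set independent of $i$. By Lemma
\ref{algebra}(a), $z$ acts on $T_i$ as a scalar, which must lie in $F$. So $T_i$
lies in one of finitely many proper subspaces of $V$, the eigenspaces of these $z$.
By $(*)$ this happens for only finitely many $i$.

Now let $L$ be a lattice of full rank in $E'$. The sets $B_l=B+\pi^lL$ are compact
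and open in $E$ and decrease to $B$. Projection along $E^H$ gives an
$H$-equivariant map $E\setminus E^H\to\PP(E')$. Let $\lambda_{i,l}$ be the image
under this map of the restriction of $\nu_i$ to $B_l\setminus B$. For large $i$ it
has mass $\nu_i(B_l)$, and for $h\in H$ the total variation of
$h\lambda_{i,l}-\lambda_{i,l}$ is at most $\nu_i(hB_lh^{-1}\triangle B_l)$. A weak
limit point $\lambda_l$ of the $\lambda_{i,l}$ for $i\to\infty$ thus has mass
$\nu(B_l)$, and the total variation of $h\lambda_l-\lambda_l$ is at most
$\nu(hB_lh^{-1}\triangle B_l)$. This tends to $0$ for $l\to\infty$, since both sets
decrease to $B$. So a weak limit point of the $\lambda_l$ is an $H$-invariant
measure of mass $\nu(B)$ on $\PP(E')$. By Lemma \ref{furst} it is zero.
\end{proof}

For a subspace $R\subseteq V_w$, not necessarily defined over $F$, let $X(R)$ be the
image in $X$ of $\{g\in G\mid gT\subseteq R\}$. This is an $H$-invariant Borel set.

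\begin{lemma}\label{subspace}
Let $\mu$ be an $H$-invariant probability measure on $X$ with $\mu(Y)=0$. Then
$\mu(X(R))=0$ for every proper subspace $R$ of $V_w$.
\end{lemma}
\begin{proof}
Let $R$ be a counterexample of least dimension, and let $\Delta$ be its stabilizer
in $\Gamma$. As $Q$ is anisotropic over $F$, taking orthogonal complements shows that
$V$ is a semisimple $\Delta$-module. Since $\Delta$ preserves $R$ and
$0\ne R\ne V_w$, it does not span $\End_F(V)$. By the double centralizer theorem some
non-scalar $z\in\End_F(V)$ commutes with $\Delta$.

If $gT\subseteq R$ and $\gamma gT\subseteq R$ with $\gamma\in\Gamma\setminus\Delta$,
then $\Gamma g$ lies in $X(R\cap\gamma^{-1}R)$, which is a null set by the choice of
$R$. So, outside an $H$-invariant null set, a point of $X(R)$ determines its
representative $g$ with $gT\subseteq R$ up to left multiplication by $\Delta$, and
hence determines $g^{-1}zg$. This gives a measurable $H$-equivariant map
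$X(R)\to\PP(E)$. Lemma \ref{furst}, applied to the image of $\mu|_{X(R)}$, shows that
almost all points of $X(R)$ are special, a contradiction.
\end{proof}

{\it Remark.} The use of a discrete orbit in a linear representation in Lemma
\ref{avoid} is borrowed from the linearization method \cite{dm,ms}. The passage to
almost invariant measures on a projective space is familiar from the proof of relative
property (T) for $SL_2(k)\ltimes k^2$, see \cite[\S1.4]{bhv}. Taking a subspace of
least dimension, as in Lemma \ref{subspace}, is a standard device from Furstenberg's
theory of random matrix products.

\vspace{3mm}
Let now $\mu$ be an ergodic $H$-invariant probability measure on $X$. Its stabilizer
$S$ in $G$ is closed, so it is a Lie subgroup over $\Q_p$, with Lie algebra
$\fs\supseteq\fh$. We take $\fr$ and $P$ from Lemma \ref{algebra}(b).

\begin{lemma}\label{shear}
There are a Borel set $X_1\subseteq X$ with $\mu(X_1)>1/2$ and a number $\delta>0$ such
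that one has: if $r\in\fr$, $\|r\|<\delta$, and $x$ and $x\exp r$ both lie in $X_1$,
then $r\in E^H$.
\end{lemma}
\begin{proof}
Let $U=u(k^d)$ be one of $U^+,U^-$. It suffices to find a set $X_U$ of measure $>3/4$
for which the assertion holds with the conclusion that $r$ commutes with $U$, for then
we can take $X_1=X_{U^+}\cap X_{U^-}$.

We first recall why $\mu$ is ergodic for $U$ (Mautner's phenomenon, with Margulis'
proof as in \cite{ei}). Let $\phi$ be a unit vector in a unitary representation of
$SL_2(k)$, fixed by the upper unipotent subgroup. The continuous function
$\Phi(g)=(g\phi,\phi)$ is bi-invariant under this subgroup, so on matrices with lower
left entry $b\ne0$ it depends only on $b$. Letting $b\to0$ we get $\Phi=1$ on the upper
triangular group, which therefore fixes $\phi$. Then $\Phi$ is constant on the dense
double coset $b\ne0$, so $\Phi=1$ and $SL_2(k)$ fixes $\phi$. By (D), a $U$-invariant
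function in $L^2(\mu)$ is thus invariant under both $U^+$ and $U^-$, and so is constant.

For a bounded Borel function $\phi$, the average of $\phi(xu(t))$ over
$t\in\pi^{-N}\fo_w^d$ is the conditional expectation of $\phi$ given the sets invariant
under the compact group $u(\pi^{-N}\fo_w^d)$. By the martingale theorem and ergodicity
it tends to $\int\phi\,d\mu$ for almost all $x$ as $N\to\infty$. Call $x$ {\em generic}
if this holds for all locally constant $\phi$; almost all points are generic. Comparing
the averages of $\phi$ at $xg$ with those of $\phi(\cdot\,g)$ at $x$ we see:
\begin{equation}\label{generic}
\text{if $x$ and $xg$ are generic and $g$ commutes with $U$, then $g\in S$.}
\end{equation}
Choose a compact set $X_0$ of generic points with $\mu(X_0)>2/3$. Then choose $N_0$ and
$X_U$ with $\mu(X_U)>3/4$ such that for $x\in X_U$ and $N\ge N_0$ one has
$xu(\pi^{-N}t)\in X_0$ for more than two thirds of the $t\in\fo_w^d$, in the sense of
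Haar measure. Finally fix $\epsilon>0$ such that $\exp r$ is defined and lies in
$G\setminus S$ for all $r\in\fr$ with $0<\|r\|\le\epsilon$.

Suppose that $x_i$ and $x_i\exp r_i$ lie in $X_U$, where $r_i\to0$ in $\fr$ and no $r_i$
commutes with $U$. For large $i$ there is a greatest integer $N_i$ such that all
coefficients of the non-constant polynomial
$$\psi_i(t)=u(-\pi^{-N_i}t)\,r_i\,u(\pi^{-N_i}t)$$
have norm $\le\epsilon$, and $N_i\to\infty$. The degree is at most $4$, so some
coefficient has norm $>|\pi|^4\epsilon$. Passing to a subsequence, we may assume that
the $\psi_i$ converge to a polynomial $\psi\ne0$. For $t\in\fo_w^d$ we have
$\psi(t)\in\fr$ and $\|\psi(t)\|\le\epsilon$, and $\psi(t)$ commutes with $U$ because
$$u(-t')\psi_i(t)u(t')=\psi_i(t+\pi^{N_i}t')\longrightarrow\psi(t)\qquad(t'\in k^d).$$
For each large $i$, both points
$$x_iu(\pi^{-N_i}t)\quad\text{and}\quad
x_i\exp(r_i)u(\pi^{-N_i}t)=x_iu(\pi^{-N_i}t)\exp\psi_i(t)$$
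lie in $X_0$ for at least a third of the $t\in\fo_w^d$. The set of $t$ for which this
happens infinitely often has measure $\ge1/3$, so it contains a $t$ with $\psi(t)\ne0$.
By compactness there is then an $x\in X_0$ with $x\exp\psi(t)\in X_0$. Now
\eqref{generic} gives $\exp\psi(t)\in S$, contrary to the choice of $\epsilon$.
\end{proof}

\begin{proposition}\label{haar}
An $H$-invariant probability measure $\mu$ on $X$ with $\mu(Y)=0$ is $G$-invariant.
\end{proposition}
\begin{proof}
Almost all ergodic components of $\mu$ give measure zero to $Y$, so we may assume that
$\mu$ is ergodic and use the notation of Lemma \ref{shear}. We will show $P=V_w$.

Choose a ball $\fs_0$ about $0$ in $\fs$ so small that $\exp\fs_0\subseteq S$ and that
$(y,r)\mapsto\exp y\exp r$ is an analytic chart of $G$ on the product of $\fs_0$ with a
neighbourhood of $0$ in $\fr$. For $g$ near $1$ and all $y\in\fs_0$ we can write
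$$g\exp y=\exp\varphi_g(y)\,\exp r_g(y),\qquad\varphi_g(y)\in\fs_0,\quad r_g(y)\in\fr.$$
Here $\varphi_g(y)$ and $r_g(y)$ are $\Q_p$-analytic in $(g,y)$, with $\varphi_1(y)=y$
and $r_1(y)=0$. As $\fs_0$ is compact, for $g$ close enough to $1$ we have
$\|r_g(y)\|<\delta$ for all $y$, and $\varphi_g-{\rm id}$ has Lipschitz constant $<1$.
By the ultrametric inequality $\varphi_g$ is then an isometry. So it permutes the
finitely many balls of any given radius in $\fs_0$ and preserves the Haar probability
measure $\vol$ of $\fs_0$.

Since $\mu$ is $S$-invariant, Fubini's theorem gives
\begin{equation}\label{fubini}
\mu(Z)=\int_X\vol\{y\in\fs_0\mid x\exp y\in Z\}\,d\mu(x)
\end{equation}
for Borel sets $Z\subseteq X$. Hence the set $X_2$ of all $x$ with
$\vol\{y\mid x\exp y\in X_1\}>1/2$ has positive measure. Choose
$x_0=\Gamma g_0\in X_2$ such that each neighbourhood of $x_0$ meets $X_2$ in a set of
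positive measure.

Let $x=x_0g\in X_2$ with $g$ close to $1$. As $\varphi_g$ preserves $\vol$, there is a
set of $y$ of positive volume for which both points
$$x_0\exp\varphi_g(y)\quad\text{and}\quad x\exp y=x_0\exp\varphi_g(y)\exp r_g(y)$$
lie in $X_1$. For these $y$ Lemma \ref{shear} gives $r_g(y)\in E^H$. So $\exp r_g(y)$
preserves $T$, while $\exp\varphi_g(y)$ preserves $P\supseteq T$. Therefore
$g_0g\exp(y)T\subseteq g_0P$, which means $x\exp y\in X(g_0P)$. By \eqref{fubini} we get
$\mu(X(g_0P))>0$, and Lemma \ref{subspace} forces $P=V_w$.

Thus $T\wedge V_w\subseteq\fs$, and $S$ contains $\exp(e\wedge\x)$ and $\exp(f\wedge\x)$
for all small $\x\in V_w$ orthogonal to $e,f$. Conjugation by the powers of the element
$e\mapsto\pi^2e$, $f\mapsto\pi^{-2}f$ of $O'(ke+kf)\subseteq H$ removes the restriction
to small $\x$. By (D), applied to $V_w$, we have $S=G$.
\end{proof}

\begin{proposition}\label{dense}
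If $(*)$ holds, every non-empty open subset of $G$ meets $\Gamma\xi_iH$ for all large
$i$.
\end{proposition}
\begin{proof}
Otherwise a subsequence of the $\mu_i$ vanishes on a fixed non-empty open subset of $X$.
As $X$ is compact, a further subsequence converges to an $H$-invariant probability
measure $\mu$, which vanishes on the same set. But $\mu$ is $G$-invariant by Lemma
\ref{avoid} and Proposition \ref{haar}, so its support is $X$.
\end{proof}

\begin{theorem}\label{main}
Let $(V,Q)$, $\Lambda$ and $w$ be as above, and let $j\in\N$ and $0\ne c\in\fo$. There is
a constant $C=C(\Lambda,j,w,c)$ with the following property. Suppose that $M$ is an
$\fo$-lattice of rank $m\le n-3$ such that
\begin{enumerate}
\item[(i)] $\Lambda$ represents $M$ locally everywhere with imprimitivity bounded by $c$,
and the orthogonal complement of the representation at $w$ is isotropic,
\item[(ii)] $\ord_w(\disc(M_w))\le j$,
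\item[(iii)] $\min(M)\ge C$.
\end{enumerate}
Then $\Lambda$ represents $M$ with imprimitivity bounded by $c$.

The isotropy required in {\rm(i)} is automatic if $m\le n-5$, and also if $Q$ is integral
on $\Lambda_w$ and both $\disc(\Lambda_w)$ and $\disc(M_w)$ are units.
\end{theorem}
\begin{proof}
Suppose that lattices $M_i$ with $\min(M_i)\to\infty$ satisfy (i) and (ii) but not the
conclusion. By Lemma \ref{start}, after passing to a subsequence we may assume that they
all have the same rank $m$ and that $M_i\subseteq_c\Lambda^g$ for one fixed $g\in G$. Put
$W_i=FM_i$ and $T_i=W_i^\perp$. The spaces $(T_i)_w$ are isotropic by (i) and Witt's
theorem. We check $(*)$ for a subsequence.

If a proper subspace of $V$ contained infinitely many $T_i$, a vector $\x\ne0$ of
$\Lambda^g$ orthogonal to it would lie in infinitely many $W_i$. Then $c\x\in M_i$ for
these $i$, which contradicts $\min(M_i)\to\infty$.

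Choose bases of the $(M_i)_w$. They lie in the compact set $g\Lambda_w$, so we may assume
that they converge. By (ii) the limit has non-zero Gram determinant and spans a regular
subspace $W$ of dimension $m$; put $T=W^\perp$. The orthogonal involutions $\tau_i$ with
fixed spaces $(W_i)_w$ converge to the orthogonal involution $\tau$ with fixed space $W$.
For large $i$ put $\xi_i=\exp(\frac12\log(\tau_i\tau))$. Then $\xi_i\to1$ in $G$. Since
conjugation by $\tau$ inverts $\tau_i\tau$, it inverts $\xi_i$, and we get
$\xi_i\tau\xi_i^{-1}=\xi_i^2\tau=\tau_i$. So $\xi_iT=(T_i)_w$. In particular $T$ is
isotropic of dimension $n-m\ge3$, and $(*)$ holds.

The set of $\sigma\in G$ with $\sigma g\Lambda_w=\Lambda_w$ is open and non-empty. By
Proposition \ref{dense}, for large $i$ it contains an element $\gamma\xi_ih$ with
$\gamma\in\Gamma$, $h\in H$. For large $i$ we also have $\xi_ig\Lambda_w=g\Lambda_w$, so
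$\sigma=\gamma\xi_ih\xi_i^{-1}$ maps $g\Lambda_w$ onto $\Lambda_w$. As $\xi_ih\xi_i^{-1}$
is the identity on $(W_i)_w$, we obtain
$$\gamma(M_i)_w=\sigma(M_i)_w\subseteq_c\sigma g\Lambda_w=\Lambda_w.$$
At the finite places $v\ne w$ we have $\gamma(M_i)_v\subseteq_c\gamma\Lambda_v=\Lambda_v$.
Hence $\gamma M_i\subseteq_c\Lambda$, a contradiction.

As for the last assertion, quadratic spaces of dimension $\ge5$ over $k$ are isotropic. In
the second case the image of $M_w$ splits off $\Lambda_w$, and its orthogonal complement
has rank $\ge3$ and unit discriminant. Modulo $\pi$ the form on the complement has a
non-trivial zero by Chevalley's theorem, and this zero lifts by Hensel's lemma.
\end{proof}

{\it Remark.}
\begin{enumerate}
\item We have made explicit the conventions $c\ne0$ and, in the last assertion, the
integrality of $\Lambda_w$. The discriminant is normalized as in \cite{ev}. Dropping the
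factor $2$ from its definition only shifts $j$ in (ii), but would make the last assertion
false at dyadic places, as the representation of $1$ by four squares over $\Z_2$ shows.
\item Like the proofs in \cite{ev,sp}, ours gives no bound for $C$, and it needs the
conditions at $w$ in order to work with a fixed group $H$ generated by unipotent elements.
For primitive representations both restrictions are removed in \cite{elmw}.
\end{enumerate}

For $F=\Q$ the theorem has the following translation into matrices.

\begin{corollary}
Let $A$ be a positive definite integral symmetric matrix of size $n$, let $p$ be a prime,
and let $j,c$ be positive integers. There is a constant $C$ such that the following holds
for every positive definite integral symmetric matrix $B$ of size $m\le n-3$ with
$p^j\nmid\det B$ and ${}^t\y B\y\ge C$ for all $0\ne\y\in\Z^m$.

Suppose that for each prime $\ell$ the equation ${}^t\!ZAZ=B$ has a solution $Z_\ell$ over
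$\Z_\ell$ whose elementary divisors divide $c$, and that ${}^t\x A\x$ has a non-trivial zero
on the kernel of ${}^t\!Z_pA$. Then the equation has a solution over $\Z$ whose elementary
divisors divide $c$.
\end{corollary}

\end{document}
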